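\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Tangle Solutions for Torus Substrates and Products]{Tangle Solutions for Recombination between Torus Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\of}{O_f^k}
\newcommand{\oc}{O_c}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\CW}{\mathrm{CW}}

\begin{document}
\maketitle

\section*{}

\section*{Abstract}

We solve the tangle equations for a protein that converts a $(2,m)$ torus knot or link into $(2,n)$ torus knots or links, for all integers $m$ and $n$. There are exactly five classes of solutions. The proof classifies all Dehn surgeries from $L(m,1)$ to $L(n,1)$, including the knots that realize them. The only hyperbolic knot exterior that occurs is the figure-eight sister. In particular, the four pairs $(m,n)$ left open by Wu and Yang do not occur.

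\section{Introduction}

A recombinase cuts circular DNA at two sites and rejoins the ends differently, which can change the knot or link type. In the model of Ernst and Sumners \cite{ES}, the types observed before and after the reaction give equations for unknown tangles. We find every solution when all of these types are torus knots or links $b(n,1)=T(2,n)$. The system is
\begin{tabbing}
\indent\= Before:\quad \= \kill
\> Before: \> $N(\of+\oc+P)=b(m,1)$\\
\> After: \> $N(\of+\oc+R)=b(n_k,1)$,
\end{tabbing}
where $m$ and the $n_k$ are arbitrary integers, and $k$ indexes the products.

Buck and Verjovsky Marcotte \cite{BV1} studied this system for an unknotted substrate ($m=1$) and five products with at most nine crossings. They found three classes of solutions and left a fourth undecided. Their sequel \cite{BV2} decided it for products with at most seven crossings, and found one Montesinos tangle. For $m=1$ and arbitrary products $b(n,1)$, the necessary surgery results are now available from \cite{KMOS,Tan,Gre}.

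For other substrates, most work has asked which pairs $(m,n)$ are related by a band surgery, or by a distance one surgery on the double branched covers. Lidman, Moore and Vazquez \cite{LMV} settled $m=3$. Moore and Vazquez \cite{MV} and Livingston \cite{Liv} studied $n=-m$. Wu and Yang \cite{WY} decided all nonzero pairs except, up to symmetry,
\begin{equation}\label{open}
(9,-5),\quad (9,-9),\quad (10,-10),\quad (14,-10).
\end{equation}
Results on the tangles or knots themselves are known for coherent bands \cite{HS,DIMS,BIRS} and for $m=n$ \cite{Gai,Lee}. We know of no earlier classification for the infinite family $n=m-4$.

Our main result determines the tangles for every pair. Equivalence of solutions is defined in Section~2. When $|m|\le2$ we have $b(m,1)=b(-m,1)$, and either sign may be used.

\begin{THM}\label{main}
Let $P\ne R$ be rational tangles and let $O$ be any tangle. Then $N(O+P)=b(m,1)$ and $N(O+R)=b(n,1)$ if and only if, up to equivalence, mirror image and exchanging $(P,m)$ with $(R,n)$, one of the following holds.
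\begin{enumerate}
\item[1.] $O=(0)$, $P=(m)$ and $R=(\frac{n}{1+jn})$ for some $j\in\Z$.
\item[2.] $m=n\neq\pm1$, $O$ is $(0)$ with $b(m,1)$ tied into one string, $P=(\infty)$ and $R=(\frac1j)$ for some $j\ne0$.
\item[3.] $O=(\frac12)+(-\frac1j)$ with $j\ge2$, $P=(-1)$ and $m=j+2$. Either $R=(0)$ and $n=j-2$, or else $j=2$, $R=(1)$ and $n=-4$.
\item[4.] $O=(\frac23)+(-\frac13)$, $P=(-1)$, $R=(0)$ and $(m,n)=(6,-3)$.
\item[5.] $(m,n)=(5,-5)$, and replacing $P$ by $R$ is the band surgery of Zekovi\'c \cite{Zek}.
\end{enumerate}
\end{THM}

For the full system, no assumption on any of the tangles is needed.

\begin{THM}\label{system}
Suppose the products $b(n_k,1)$ are distinct and there are at least four of them. The system holds if and only if $\oc$ is integral, $R$ is rational, and either
\begin{enumerate}
\item[($i$)] $P$ is rational and each $(\of+\oc,P,R)$ is a solution in Theorem~\ref{main} for $(m,n_k)$, or
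\item[($ii$)] $P$ is a rational tangle $P_0$ with $b(m,1)$ tied in, and each $(\of+\oc,P_0,R)$ is a solution in Theorem~\ref{main} for $(1,n_k)$.
\end{enumerate}
The number four cannot be lowered.
\end{THM}

Both theorems rest on a statement about Dehn filling that assumes no symmetry. Write $L_m=L(m,1)$ for $m$-surgery on the unknot.

\begin{THM}\label{filling}
Let $M$ be a compact connected oriented $3$-manifold with torus boundary, and let $\mu\ne\lambda$ be slopes with $M(\mu)=L_m$ and $M(\lambda)=L_n$. Then $(M,\mu,\lambda)$ is the double branched cover of a solution in Theorem~\ref{main}. If $M$ is hyperbolic, it is the figure-eight sister.
\end{THM}

\begin{COR}\label{bands}
A band surgery takes $b(m,1)$ to $b(n,1)$ if and only if one of them is the unknot, or $|m-n|\in\{0,1,4\}$ for some allowed choice of signs, or $\{m,n\}$ is $\{5,-5\}$, $\{6,-3\}$ or $\{-6,3\}$. The same holds for distance one surgeries from $L_m$ to $L_n$. In particular, none of the pairs \eqref{open} occurs.
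\end{COR}

Several of our tools have appeared in related settings. We use lattice embeddings as in \cite{Gre}, signatures of cyclic covers in the spirit of \cite{Liv}, and a Casson--Walker comparison with a simple knot as in \cite{Ras,WY}. Hedden and Plamenevskaya \cite{HP} proposed studying lens space surgeries through the contact structures of rational open books, and Cornwell \cite{Cor} examined when these are universally tight. Our main step is to show that, when $n=m-4$, the knot and its dual both support universally tight structures. This leaves no possible degeneracy slope for a pseudo-Anosov monodromy.

Section~2 fixes conventions, and Section~3 describes the model and checks the five classes. Section~4 treats reducible and Seifert fibered covers. Section~5 collects what we need from Floer homology and contact geometry. Section~6 eliminates everything except Class~5 and the family $n=m-4$, and Section~7 settles that family. Section~8 solves the full system. Table~1 shows where each case is handled.

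\section{Tangles, Torus Links and their Covers}

A \emph{tangle} consists of two arcs in a ball, ending at four marked points, together with any number of closed curves. We follow \cite{BV1} for sums, for the closures $N$ and $D$, and for rational tangles $(p/q)$. A rational tangle is \emph{strictly rational} if it is neither integral nor $(\infty)$. Links are unoriented. Manifolds are oriented, and equalities between them preserve orientation.

Put $b(m,1)=N((m))$, with the sign convention for which its double branched cover is $L_m$. Thus $b(0,1)$ is the unlink and $L_0=S^1\times S^2$. Each $L_m$ is prime and has no incompressible torus. Four-plats are determined by their covers, and we use three standard facts of tangle calculus \cite{ES}:
\begin{gather}
N((r))=b(m,1)\iff r=\tfrac{m}{1+jm}\text{ for some }j\in\Z,\label{schubert}\\
N((r)+(-1/\beta))=N((\beta-1/r))\quad\text{for }\beta\in\Z,\label{sum}\\
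N(A+(\infty)+B)=D(A)\,\#\,D(B).\label{inf}
\end{gather}

The double branched cover $\wt T$ of a tangle $T$ has torus boundary. We call $T$ \emph{locally knotted} if it has a connected summand other than the unknot; this includes having a split component. The cover $\wt T$ is reducible exactly when $T$ is locally knotted, and is a solid torus exactly when $T$ is rational \cite{KT,Lic}. Otherwise $\partial\wt T$ is incompressible and $T$ is \emph{prime}.

Rational tangles $P$ correspond to slopes on $\partial\wt T$, so that the cover of $N(T+P)$ is the corresponding Dehn filling. The \emph{distance} $\Delta((p/q),(r/s))=|ps-qr|$ is the intersection number of the slopes. A replacement at distance one is a \emph{band surgery}.

Triples $(O,P,R)$ and $(O',P',R')$ are \emph{equivalent} if an orientation-preserving homeomorphism $O\to O'$ carries the slopes of $P,R$ to those of $P',R'$. For example, one may add twists to $O$ and cancel them in both $P$ and $R$.

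\section{The Model and its Solutions}

The molecule before the reaction is the \emph{substrate}, and afterwards it is a \emph{product}. The protein replaces $P$ by $R$ and holds $\oc$ fixed. The unbound DNA forms $\of$, which varies from one molecule to another and so accounts for the range of products. We write $O^k=\of+\oc$. Torus link substrates arise naturally: they are produced by the replication of circular DNA, and recombination can unlink them \cite{SIGSV}.

Classes 1 and 2 are solutions by \eqref{schubert}. By \eqref{sum}, the closures in Class~3 are $N((j+2))$ and $N((j-2))$, or $N((4/3))=b(-4,1)$ when $R=(1)$. In Class~4 they are $N((6))$ and $N((3/2))=b(-3,1)$. In Class~5, $O$ is the complement of the band from $b(5,1)$ to its mirror image found in \cite{Zek}. This band is pictured in \cite{IJM}, where $\wt O$ is identified as the figure-eight sister.

When $m=1$, only Class~1 and the case $j=3$ of Class~3 occur. So $O^k$ is rational unless the product is $b(\pm5,1)$. This recovers the conclusion of \cite{BV2} with no bound on the products.

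Three products do not force $\oc$ to be integral. Take $\oc=(\frac12)$, $P=(0)$ and $R=(-1)$, and let $\of$ be $(0)$, $(-1)$ or $(-\frac13)$. The substrate is always the unknot, and the products are $b(1,1)$, $b(3,1)$ and $b(5,1)$. This proves the last sentence of Theorem~\ref{system}.

\section{Rational, Locally Knotted and Montesinos Solutions}

In this section $(M,\mu,\lambda)$ is as in Theorem~\ref{filling}.

\begin{thm}\label{seifert}
Suppose $M$ is reducible or Seifert fibered. Then $(M,\mu,\lambda)$ covers a solution in Classes 1--4, and every triple that it covers lies in these classes.
\end{thm}

\begin{proof}
If $M$ is a solid torus, we may take $O=(0)$. Twisting along the disc between its strings adds the same integer to the reciprocals of $P$ and $R$. So \eqref{schubert} gives Class~1.

Suppose $M=M'\#Q$, with $M'$ irreducible and $Q\ne S^3$ closed. Then $Q=L_m=L_n$ and $M'$ has two $S^3$ fillings, so $M'$ is a solid torus \cite{GL}. Likewise, a tangle covered by $M$ has local summand $b(m,1)$, and removing it leaves a rational tangle. This is Class~2.

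Now let $M$ be Seifert fibered and not a solid torus. The fibration extends over at least one of the two fillings, whose base orbifold then has cyclic fundamental group. So the base of $M$ is a disc with two cone points or a M\"obius band with at most one. A M\"obius band with a cone point of order $\alpha\ge2$ gives a filling that has $|H_1|=4\alpha$ and contains a Klein bottle. Such a lens space is $L(4\alpha,2\alpha\pm1)$ \cite{BW}, which is not $L_{\pm4\alpha}$. Over a M\"obius band with no cone point, $M$ also fibers over a disc with two cone points. Hence we may assume the base is a disc with cone points of orders $2\le\alpha\le\beta$.

Such an $M$ covers a sum of two rational tangles with denominators $\alpha$ and $\beta$. Every tangle it covers is homeomorphic to such a sum (compare \cite{Ern}). Indeed, the covering involution acts as $-1$ on $H_1(\partial M)$, so by \cite{MS} we may assume that it preserves the fibration. It reverses the fibers and reflects the base. If it exchanged the cone points, the quotient would have fundamental group $\Z/\alpha$. So both lie on the axis, and the vertical annulus over an invariant arc between them descends to a disc that cuts the tangle into two rational tangles.

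Both $P$ and $R$ are now integral, since every other filling is a nontrivial connected sum or has three exceptional fibers. The signed determinants of the two closures differ by a nonzero multiple of $\alpha\beta$, so
\[|m|+|n|\ge\alpha\beta.\]
In $L_m$ the exceptional fibers are the cores of a genus one Heegaard splitting. Choose a basis $u,l$ for the homology of the splitting torus so that the meridians are $u$ and $u+ml$. A regular fiber $pu+ql$ satisfies $\{|q|,|mp-q|\}=\{\alpha,\beta\}$, with $p\ne0$ and $\gcd(p,q)=1$. Thus $|mp|=\beta\pm\alpha$. Either $|m|=\alpha+\beta$, or $|m|\le\beta$ with equality only if $\alpha=\beta$ is odd. In the second case $2|m|<\alpha\beta$. The same holds for $n$, so after exchanging and mirroring we may assume $m=\alpha+\beta\ge|n|$.

The fiber is then $u+\alpha l$ or $u+\beta l$, and these differ by exchanging the solid tori. So the fibration of $L_m$ is the one given by $N((-1/\alpha)+(-1/\beta))=b(\alpha+\beta,1)$. We may therefore take $O=(-1/\alpha)+(-1/\beta)$, $P=(0)$ and $R=(t)$. By \eqref{sum},
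\[N(O+R)=N\Big(\Big(\frac{t\alpha\beta-\alpha-\beta}{t\alpha-1}\Big)\Big).\]
Since $|n|\le\alpha+\beta$, either $t=1$, or $t=\alpha=\beta=2$. If $t=1$, then $\alpha\beta-\alpha-\beta$ divides $\alpha$ or $\alpha-2$ by \eqref{schubert}. This forces $\alpha=2$ or $\alpha=\beta=3$. These possibilities are Classes 3 and 4.
\end{proof}

If $M$ is irreducible and not Seifert fibered, then $\Delta(\mu,\lambda)=1$ by the Cyclic Surgery Theorem \cite{CGLS}.

We will use Donaldson's theorem \cite{Don} that a closed smooth positive definite $4$-manifold has intersection lattice $\Z^N$. For $m\neq0$, the manifold $L_m$ bounds a positive definite plumbing $X_m$. It is a disc bundle over $S^2$ if $m>0$, and a chain of $|m|-1$ spheres of square $2$ if $m<0$. Up to automorphisms of $\Z^N$, a chain of length $p-1$ embeds only as $e_1-e_2,\dots,e_{p-1}-e_p$, except that for $p=4$ it also embeds with index two in $\Z^3$.

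\begin{thm}\label{zero}
If $mn=0$, then $M$ is reducible or Seifert fibered.
\end{thm}

\begin{proof}
Suppose not, and let $n=0$. By Scharlemann \cite{Sch}, a nontrivial surgery on a knot in $S^1\times S^2$ with irreducible, boundary-irreducible exterior is reducible only if it is along a cabling slope. The result then has a lens space summand. Hence $m\ne0$.

Since $\Delta(\mu,\lambda)=1$, we have $|m|=w^2$, where $w$ is the winding number of the knot in $S^1\times S^2$, and $L_m$ bounds a rational homology ball. So the chain of length $|m|-1$ embeds in $\Z^{|m|-1}$, and $w\le2$. The exterior of a knot in $S^1\times S^2$ with an L-space surgery fibers over the circle \cite{NV}. This fibration extends over $S^1\times S^2$, so its fiber is a sphere with $w$ holes. A disc or annulus bundle is Seifert fibered, a contradiction.
\end{proof}

\section{Background for the Remaining Cases}

Let $K$ be a knot in a lens space $Y$, where we allow $S^3$ but not $S^1\times S^2$. Let $M$ be its exterior and $\mu$ its meridian. Let $F\subset M$ be a minimal genus rational Seifert surface that generates $H_2(M,\partial M)$. Put
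\[x=-\chi(F),\qquad e=|\mathrm{Tors}\,H_1(M)|,\qquad \deg\gamma=|\gamma\cdot\partial F|.\]
If $\deg\gamma\neq0$, then $|H_1(M(\gamma))|=e\deg\gamma$. If $M$ is irreducible and not a solid torus, then $x\ge0$.

A slope $\gamma\ne\mu$ is \emph{positive} for $K$ if, when oriented coherently with $K$, it has positive rational linking number with $K$. A framing $\lambda$ is positive exactly when the $2$-handle cobordism $W$ from $Y$ to $M(\lambda)$ is positive definite. In that case we orient $\mu$ and $\lambda$ to meet $F$ positively. Then
\begin{equation}\label{lk}
\mathrm{lk}(K,\lambda+j\mu)=\frac{\deg\lambda}{\deg\mu}+j.
\end{equation}
Turning $W$ over shows that $\mu$ is a positive framing for the dual knot $K'\subset-M(\lambda)$.

\subsection{Knot Floer homology}

Let $A$ be the symmetrized rational Alexander grading on $\widehat{HFK}(Y,K)$. By \cite[Theorems 2.2 and 2.3]{NW},
\begin{equation}\label{genus}
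2A_{\max}=1+x/\deg\mu,
\end{equation}
and an irreducible $M$ fibers with fiber $F$ exactly when the top grading has rank one.

Suppose that a positive framing $\lambda$ gives an L-space, for example a lens space. Then so does $\lambda+j\mu$ for all $j\ge0$, and each $\widehat{HFK}(Y,K,\s)$ is a \emph{staircase} (\cite{OS2}, \cite[Section~3]{RR}). That is, it has a basis $y_0,\dots,y_{2h}$ with gradings $A_0>\dots>A_{2h}$ differing by integers. The horizontal differential sends $y_{2i+1}$ to $y_{2i}$, and the vertical differential sends it to $y_{2i+2}$. In particular, $y_0$ generates $\widehat{HF}(Y,\s)$. All of this holds in any L-space $Y$. The knot is \emph{Floer simple} if $h=0$ for every $\s$.

Put $\bar A(\s)=\sum(-1)^iA_i$. The Maslov grading of $y_0$ is the correction term $d(Y,\s)$, and it drops by $2(A_{2i}-A_{2i+1})$ from $y_{2i}$ to $y_{2i+2}$. Exchanging the basepoints subtracts $2A$ from the Maslov grading and makes $y_{2h}$ the generator \cite[Section~3]{NW}. Hence
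\begin{equation}\label{mean}
2\bar A(\s)=d(Y,\s)-d(Y,\s-\mathrm{PD}[K]).
\end{equation}
Expanding the squares gives
\begin{equation}\label{var}
\sum_i(-1)^iA_i^2-\bar A(\s)^2=2\sum_{0\le i\le l<h}(A_{2i}-A_{2i+1})(A_{2l+1}-A_{2l+2}).
\end{equation}

Let $S(K)$ be the sum of $\sum(-1)^iA_i^2$ over all $\s$. Let $\Delta_M$ be the symmetric Alexander polynomial with $\Delta_M(1)=1$, and put $o=\deg\mu$. The Euler characteristic of $\widehat{HFK}$, graded by $t^{oA}$, is a symmetrized multiple of $\Delta_M(t)(t^o-1)/(t-1)$ \cite[Proposition~2.1]{RR}. Therefore
\begin{equation}\label{moment}
S(K)=\frac{|H_1(Y)|}{o^2}\Big(\Delta_M''(1)+\frac{o^2-1}{12}\Big).
\end{equation}
The surgery formula for the Casson--Walker invariant \cite{Wal}, in Casson's normalization, reads
\begin{equation}\label{walker}
\CW(M(\lambda))=\CW(Y)+\tau+\frac{\Delta_M''(1)}{2\deg\mu\,\deg\lambda}.
\end{equation}
Here $\tau$ depends only on the classes of $\mu,\lambda,\partial F$ in $H_1(\partial M)$. It equals $\CW(L_r)$ if $K$ is null-homologous with framing $r$. For $r>0$ we have $\CW(L_r)=-\CW(L_{-r})=-(r-1)(r-2)/24r$.

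\begin{lem}\label{compare}
Let $K,K_0\subset Y$ be homologous knots, with positive framings that give the same lens space. If $K_0$ is Floer simple, then so is $K$, and the two have the same Alexander gradings.
\end{lem}

\begin{proof}
The knots have the same order, and the framings have the same linking number. So the boundary data $\mu,\lambda,\partial F$ agree, and $S(K)=S(K_0)$ by \eqref{walker} and \eqref{moment}. The numbers $\bar A(\s)$ agree by \eqref{mean}. The right side of \eqref{var} is positive unless $h=0$, so $h=0$ for every $\s$.
\end{proof}

\subsection{Contact structures}

If $M$ fibers, then $K$ is the binding of a rational open book, which supports a contact structure $\xi_K$ on $Y$ \cite{BEV}. Its Floer contact invariant is the image in $\widehat{HF}(-Y)$ of the lowest filtration level of $K$ \cite{HP}. By duality, this is nonzero when the top generator of $\widehat{HFK}(Y,K)$ survives to $\widehat{HF}(Y)$. Thus \emph{$\xi_K$ is tight whenever $K$ is fibered and has a positive L-space framing.}

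We recall the classification of Giroux and Honda \cite{Gir,Hon}. For $m>0$, the space $L_m$ has exactly one tight contact structure. It is trivial as a plane bundle, and it is \emph{universally tight}: its lift to $S^3$ is tight. For $n\ge2$, every tight structure on $L_{-n}$ is Legendrian surgery on an unknot with some rotation number $\rho$. It is determined up to contactomorphism by $|\rho|$, and hence by Gompf's invariant $\theta=-\rho^2/n-1$ \cite{Gom}.

\begin{lem}\label{congruence}
Let $K\subset L_m$, $m>0$, have irreducible exterior and $e=1$. Suppose a positive framing $\lambda$ gives a lens space with $|H_1|=p$. Then $x\equiv p\pmod m$ and $x\le p$.
\end{lem}

\begin{proof}
Since $H_1(M)=\Z$, the value of $A$ modulo $1$ determines $\s$. So the top grading has rank one, $K$ is fibered, and $\xi_K$ is tight. The binding has rational self-linking number $x/m$ \cite{BE}. A trivialization of $\xi_K$ therefore gives a framing of $K$ with linking number $x/m$. By \eqref{lk}, $x=p+jm$ for some $j\in\Z$.

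Suppose $j\ge1$, and let $J$ be the core of the L-space $M(\lambda+j\mu)$. Its framings $\mu$ and $\lambda+(j-1)\mu$ have opposite signs, and both give L-spaces. Apply the staircase description in both orientations. In each $\mathrm{Spin}^c$ structure the surviving generator is both highest and lowest, so $J$ is Floer simple. But $\deg(\lambda+j\mu)=x$, so by \eqref{genus} $J$ has generators in gradings $1$ and $-1$. These lie in the same $\mathrm{Spin}^c$ structure, a contradiction.
\end{proof}

For fibered $K$, put the monodromy in Nielsen--Thurston form. Let $M_1\subset M$ be the mapping torus of the pieces that meet $\partial F$. It is connected, and these pieces are all periodic or all pseudo-Anosov. Let $\delta$ be the slope on $\partial M$ of the closed orbits of the suspension. It is the Seifert fiber slope in the periodic case, and the degeneracy slope in the pseudo-Anosov case.

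\begin{lem}\label{slope}
Let $K\subset Y$ be fibered with $x>0$.
\begin{enumerate}
\item[($i$)] If $\xi_K$ is universally tight, then $\delta$ is positive or $\delta=\mu$. In the pseudo-Anosov case $\delta$ is positive.
\item[($ii$)] In the pseudo-Anosov case $\deg\delta\le2x$, and $\Delta(\gamma,\delta)\le1$ whenever $M(\gamma)$ is a lens space.
\end{enumerate}
\end{lem}

\begin{proof}
($i$) Let $\wt K$ be the preimage of $K$ in $S^3$. The pullback of the fibration class takes the value $\deg\mu$ on every meridian of $\wt K$. The meridians generate the homology of the exterior, so we may divide the class by $\deg\mu$. This makes $\wt K$ the binding of an ordinary open book, which supports the lift of $\xi_K$.

That lift is tight. By \cite[Theorem~1.1 and Section~3]{HKM}, the fractional Dehn twist coefficient $c$ at each binding component satisfies $c\ge0$, and $c>0$ if the adjacent piece is pseudo-Anosov. The lift of $\delta$ has slope $1/c$ with respect to the meridian and the page. The covering of boundary tori preserves the meridian, the page slope and the cyclic order of slopes, so ($i$) follows.

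($ii$) The invariant foliation has at least $\deg\delta$ prongs on $\partial F$, and at most $-2\chi(F\cap M_1)\le2x$ by the Euler--Poincar\'e formula. If $\Delta(\gamma,\delta)\ge2$, the suspended invariant lamination is essential in $M(\gamma)$ \cite{GO}. The complementary regions that contain pieces of $M\setminus M_1$ do not affect this, as they are irreducible with incompressible boundary. A lens space has no essential lamination \cite{GO}.
\end{proof}

\section{Eliminating Substrate and Product Pairs}

In Sections 6 and 7, $(M,\mu,\lambda)$ is as in Theorem~\ref{filling}, with $M$ \emph{irreducible and not Seifert fibered}. Thus $mn\ne0$, $\Delta(\mu,\lambda)=1$ and $x\ge0$. Let $K\subset L_m$ be the core of the filling.

Reversing orientation if necessary, we assume that $W$ is positive definite. Passing to the dual knot replaces $(m,n)$ by $(-n,-m)$ and keeps this assumption. Recall that $L_{-1}=L_1$ and $L_{-2}=L_2$. So there are three cases:
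\[m,n>0;\qquad m\ge3,\ n\le-3;\qquad m\le-3,\ n\ge3.\]

When $m>0$, write $[K]=w\in\Z/m$, where the generator is the meridian of the surgered unknot. Then $X_m\cup W$ has intersection matrix $\left(\begin{smallmatrix}m&w\\w&r\end{smallmatrix}\right)$ for some $r$. We have
\[|n|=mr-w^2,\qquad e=\gcd(m,w),\qquad H_1(W)=\Z/e.\]
In particular $e$ divides $m$ and $n$, and $\gcd(m,n)=1$ if $e=1$.

\subsection{Restrictions from the cobordism}

\begin{lem}\label{lattice}
\mbox{}
\begin{enumerate}
\item[($i$)] The case $m\le-3$, $n\ge3$ cannot occur.
\item[($ii$)] If $m>0>n$, then $\Z^3$ has orthogonal primitive vectors of norms $m$ and $|n|$.
\item[($iii$)] If $m,n>0$, then $m=np^2+q^2$ for coprime $p,q\ge0$ with $e=\gcd(n,q)$. If $p=1$, then $w\equiv\pm q\pmod m$.
\end{enumerate}
\end{lem}

\begin{proof}
The closed manifold $X_m\cup W\cup X_{-n}$ has lattice $\Z^N$, with $N=b_2(X_m)+b_2(X_{-n})+1$. It is built from each of $X_m$, $X_{-n}$ and $X_m\cup W$ by adding only $2$- and $4$-handles. So these three sublattices are primitive, and chains embed in the standard way.

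In case ($i$) the two orthogonal chains use disjoint sets of $|m|$ and $n$ coordinates, whereas $N=|m|+n-1$. In case ($ii$), $N=3$.

In case ($iii$), $H_2(X_m\cup W)$ is the orthogonal complement of a chain of length $n-1$ in $\Z^{n+1}$, which is $\langle n\rangle\oplus\langle1\rangle$. Let $(p,q)$ be the class of the sphere in $X_m$. Its pairings with this lattice generate $e\Z$, so $e=\gcd(np,q)=\gcd(n,q)$. If $p=1$, then $(1,q)$ and $(0,1)$ form a basis, and their pairing is $q$.
\end{proof}

\begin{lem}\label{signature}
Suppose $m>0$ and $e\ge2$. If $n>0$, then $m-n<6$. If $n<0$, then $m+|n|\le12e/(e+1)$.
\end{lem}

\begin{proof}
Cap off $W$ with disc bundles over spheres of squares $m$ and $-n$, and call the result $Z$. Let $\epsilon\in\{0,2\}$ be the sum of the signs of these squares, so $\sigma(Z)=\epsilon+1$. The meridian of either sphere generates $H_1(W)$. So the $e$-fold cyclic cover $\widehat W$ of $W$ extends to a cover $\widehat Z$ of $Z$, branched over both spheres. Hirzebruch's formula \cite{Hir} gives
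\[\epsilon+\sigma(\widehat W)=\sigma(\widehat Z)=e(\epsilon+1)-\frac{e^2-1}{3e}(m-n).\]
Now $\widehat W$ consists of $e$ two-handles attached to a lens space, and it has a class of positive square. Hence $\sigma(\widehat W)\ge2-e$, and $m-n\le3e(\epsilon+2)/(e+1)$.
\end{proof}

\subsection{Substrate and product of opposite handedness}

\begin{thm}\label{opposite}
If $m\ge3$ and $n\le-3$, then $(m,n)=(5,-5)$ and $M$ is the figure-eight sister. The pair $\{\mu,\lambda\}$ is unique, and $M$ covers at most one tangle up to orientation-preserving homeomorphism.
\end{thm}

\begin{proof}
Suppose $e=1$. By symmetry we may assume $m>|n|$. Since $x\ge0$, Lemma~\ref{congruence} gives $x=|n|$. Applied to $K'\subset L_{|n|}$, it gives $x\equiv m\pmod{|n|}$. This contradicts $\gcd(m,n)=1$.

So $e\ge2$, and we now assume $m\le|n|$. By Lemma~\ref{signature}, $(m,|n|)$ is $(3,3)$, $(4,4)$, $(3,6)$ or $(5,5)$, with $e=m$ in the last two cases. No primitive vector of $\Z^3$ has norm $4$, and any two vectors of norm $3$ have odd pairing. So Lemma~\ref{lattice}($ii$) excludes the first two.

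In the other two cases $K$ is null-homologous, with framing $2$ or $1$ respectively. Formula \eqref{walker} becomes
\[\tfrac5{36}=-\tfrac1{36}+\tfrac14\Delta_M''(1)\qquad\text{or}\qquad\tfrac1{10}=-\tfrac1{10}+\tfrac12\Delta_M''(1).\]
Either way $S(K)=m\Delta_M''(1)=2$, and every $\bar A(\s)$ is zero. By \eqref{var}, one staircase has gradings $1,0,-1$, and each of the others is a single generator in grading $0$. So $K$ is fibered of genus one, with Alexander polynomial $t+(m-2)+t^{-1}$. Its monodromy has trace $2-m$.

If $m=3$ the monodromy is periodic and $M$ is Seifert fibered, contrary to assumption. If $m=5$ it is conjugate in $SL_2(\Z)$ to $\phi=-\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and $M$ is the figure-eight sister. The map $\phi$ exchanges its two boundary prongs, so $\deg\delta=2$. Exactly two slopes of degree one lie within distance one of $\delta$, and by Lemma~\ref{slope}($ii$) these are $\mu$ and $\lambda$.

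Finally, let $\iota,\iota'$ be covering involutions of $M$ over two tangles. By the orbifold theorem we may conjugate each to an isometry. Both act as $-1$ on $H_1(M)$, because the quotients are balls. So $\iota\iota'$ acts trivially on $H_1(M)$, and it preserves the co-oriented fibration up to isotopy. It is thus given by an element of the centralizer $\{\pm\phi^i\}$ of $\phi$, modulo powers of $\phi$. As $-I$ acts nontrivially on $\mathrm{Tors}\,H_1(M)=\Z/5$, the isometry $\iota\iota'$ is isotopic to the identity. Hence $\iota=\iota'$.
\end{proof}

\subsection{Substrate and product of the same handedness}

\begin{thm}\label{same}
If $m,n>0$, then $n=m-4$ and $w\equiv\pm2\pmod m$.
\end{thm}

\begin{proof}
Suppose that $m=1$, or that $w=0$ and $m=n$. Then Lemma~\ref{compare} applies with $K_0$ the unknot. It gives $A_{\max}=0$, which contradicts \eqref{genus} and $x\ge0$. So neither occurs. In particular $p\ge1$ in Lemma~\ref{lattice}($iii$), and
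\[m-n=(p^2-1)n+q^2\ge0.\]

If $e\ge2$, then $n\ge2$, $e$ divides $q$, and $m-n<6$ by Lemma~\ref{signature}. So $p=1$ and $q\in\{0,2\}$. We have just excluded $q=0$, and $q=2$ is the claim.

If $e=1$, then $m>n$, and $x=n$ by Lemma~\ref{congruence}. Thus $2A_{\max}=(m+n)/m<2$. A staircase with $h>0$ has $A_0-A_{2h}\ge2$, so $K$ is Floer simple. Take $1\le w\le m/2$. By \cite{OS1},
\[d(L_m,i)=\frac{(2i-m)^2-m}{4m}\qquad(0\le i\le m),\]
and so the largest value of \eqref{mean} is $w(m-w)/m$. Hence $m+n=w(m-w)$.

Since $0<n<m$ and $\gcd(m,w)=1$, either $w=2$ and $n=m-4$, or $w=3$ and $(m,n)$ is $(7,5)$ or $(8,7)$. But $7=5p^2+q^2$ has no solution. The equation $8=7p^2+q^2$ forces $p=q=1$, and then $w\equiv\pm1$.
\end{proof}

\section{The Remaining Case}

Let $n=m-4\ge1$ and $w\equiv\pm2$. We compare $K$ with a model knot.

Take the positive $(2,4)$ torus link and perform $m$-surgery on one component. The other component becomes a knot $K_0\subset L_m$ which, suitably oriented, is homologous to $K$. Its $+1$ framing $\lambda$ is positive, and blowing down shows that it gives $L_n$. The exterior $M_0$ is Seifert fibered over a disc, with cone points of orders $2$ and $m-2$ and with fiber slope $\lambda+\mu$. So $M_0$ fibers over the circle, and its fiber $F_0$ satisfies
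\[-\chi(F_0)=\deg(\lambda+\mu)\Big(1-\frac12-\frac1{m-2}\Big)=\deg\lambda,\]
where we used $\deg\lambda/\deg\mu=n/m$. By \eqref{genus}, $2A_{\max}<2$ for $K_0$, so $K_0$ is Floer simple. Lemma~\ref{compare} now shows that $K$ is fibered, with the same boundary data as $K_0$, and that
\begin{equation}\label{small}
x=\deg\lambda<\deg\mu.
\end{equation}

\begin{lem}\label{both}
Both $\xi_K$ on $L_m$ and $\xi_{K'}$ on $L_{-n}$ are universally tight.
\end{lem}

\begin{proof}
Both are tight, which suffices for $\xi_K$, and for $\xi_{K'}$ if $n=1$. It remains to show that $\xi_{K_0'}$ is universally tight and that $\theta(\xi_{K'})=\theta(\xi_{K_0'})$.

The dual knot $K_0'$ is a regular fiber of a Seifert fibration of $L_{-n}$. The fiber slope $\mu+\lambda$ is positive for $K_0'$, by \eqref{lk}. So the fibers of the lifted fibration of $S^3$ link positively, and the preimage of $K_0'$ is a coherently oriented positive torus link. Its open book supports the tight structure on $S^3$.

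To compare the values of $\theta$, write
\[W=(M\times I)\cup_{\partial M\times I}D^4,\qquad\partial D^4=V\cup(\partial M\times I)\cup V',\]
where $V$ and $V'$ are the two filling solid tori. A supported contact structure is homotopic to a plane field complementary to any vector field that is positively transverse to the pages and positively tangent to the binding. So we may homotope $\xi_K$ and $\xi_{K'}$ to equal the tangent planes of the fibers on $M$. On $V$ and $V'$ they then equal models that depend only on $\mu,\lambda,\partial F$.

These planes and their normal planes in $TW$ define an almost complex structure on a neighborhood $W^\circ$ of $(M\times I)\cup\partial W$. This neighborhood is $W$ minus a ball. Near $\partial D^4$, and so on the new boundary sphere, the structure depends only on the boundary data.

The group $H_2(W^\circ)$ is generated by $F$ capped off in $\partial D^4$. The square of this class depends only on the boundary data. Since $TW|_F=TF\oplus\mathbb C$, the value of $c_1$ on it is $\chi(F)$ plus a term depending only on the boundary data. Therefore
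\[c_1^2-2\chi(W^\circ)-3\sigma(W^\circ)\]
is the same for $M$ and for $M_0$. By \cite{Gom}, this number is the sum of $\theta$ over the three oriented boundary components of $W^\circ$. The terms for the sphere agree. So do the terms for $L_m$, which has only one tight structure. Hence $\theta(\xi_{K'})=\theta(\xi_{K_0'})$.
\end{proof}

\begin{thm}\label{last}
The case $m,n>0$ cannot occur when $M$ is irreducible and not Seifert fibered.
\end{thm}

\begin{proof}
By Theorem~\ref{same} we are in the setting above. By \eqref{lk} and \eqref{small}, $\lambda-\mu$ is not positive for $K$. So $\delta\ne\lambda-\mu$, by Lemmas \ref{both} and \ref{slope}($i$).

\emph{Case 1: $M_1$ is pseudo-Anosov.} Lemma~\ref{slope}($i$), applied to $K$ and to $K'$, gives $\delta\ne\mu,\lambda$. By Lemma~\ref{slope}($ii$), $\delta$ is at distance one from both, so $\delta=\lambda+\mu$. Then $\deg\delta=\deg\lambda+\deg\mu>2x$, contradicting Lemma~\ref{slope}($ii$).

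\emph{Case 2: $M_1$ is Seifert fibered.} Then $E=\overline{M\setminus M_1}$ is nonempty and has incompressible boundary. Let $\gamma\in\{\mu,\lambda\}$ differ from $\delta$. The Seifert fibered space $M_1(\gamma)$ must have compressible boundary, so it is a solid torus. Since $\chi(F\cap M_1)<0$, it follows that $M_1$ is a cable space, with one cone point of order $c\ge2$, and that $\Delta(\gamma,\delta)=1$. Hence $\delta\in\{\mu,\lambda,\lambda+\mu\}$, and
\[-\chi(F\cap M_1)=(1-1/c)\deg\delta\ge\tfrac12\deg\delta.\]
If $\delta=\lambda+\mu$, this exceeds $x$ by \eqref{small}, which is impossible.

If $\delta$ is $\mu$ or $\lambda$, then $M(\delta)$ is the connected sum of a lens space of order $c$ and the filling of $E$ along a Seifert fiber of $M_1$. The second summand must be $S^3$. So $E$ is the exterior of a nontrivial knot whose meridian is that fiber. Then $F\cap E$ consists of $\deg\delta$ copies of a Seifert surface of positive genus. Thus $x>\deg\delta\ge\deg\lambda$, again contradicting \eqref{small}.
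\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{filling}]
Section~3 shows that the five classes are solutions. If $M$ is reducible or Seifert fibered, apply Theorem~\ref{seifert}. Otherwise Theorem~\ref{zero}, Lemma~\ref{lattice}($i$) and Theorem~\ref{last} leave only the manifold, slopes and tangle of Theorem~\ref{opposite}. Zekovi\'c's band is not in Classes 2--4. It is not in Class~1 either, where the distance for $(5,-5)$ would be $|10-25j|\ne1$. So it realizes this last possibility.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bands}]
We select the solutions at distance one. Classes 2--5 give $m=n$, $|m-n|=4$ and the three exceptional pairs, apart from pairs involving the unknot. In Class~1 the distance is $|m-n+jmn|$. It can be made $1$ if $|m-n|=1$ or if $m$ or $n$ is $\pm1$. Any other solution has $j\ne0$ and $|m|,|n|\ge2$, so $(|m|-1)(|n|-1)\le2$. This leaves $\{2,-3\}$ and $\{-2,3\}$, which have $|m-n|=1$ after changing the sign of $\pm2$.
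\end{proof}

\section{Solving the Full System}

\begin{lem}\label{rational}
Suppose $N(A_k+T)=b(m,1)$ and $N(A_k+T')=b(n_k,1)$, for four distinct links $b(n_k,1)$. Then $T'$ is rational, and $T$ is rational, possibly with $b(m,1)$ tied in.
\end{lem}

\begin{proof}
Consider the rational tangles that close a given prime tangle to links of the form $b(n,1)$. By Theorem~\ref{main} they give distinct links. There are at most three of them: either they are pairwise at distance one, or the links are among $b(0,1)$ and $b(\pm4,1)$. Also, two prime tangles cannot close to $b(n,1)$, since the cover would contain an incompressible torus.

A local summand of any of our tangles must equal the whole closure. So $T'$ has none. At most one $A_k$ has one, namely $b(m,1)$; remove it. The four tangles $A_k$ are still distinct, since the altered one now closes $T$ to the unknot. If $T'$ were prime, all four would be rational, which is too many.

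Let $T_0$ be $T$ with any local summand removed. If $T_0$ were prime, three unaltered $A_k$ would be distinct rational tangles closing $T_0$ to the same link. This is impossible.
\end{proof}

\begin{lem}\label{summand}
Suppose $A$ and $B$ are not locally knotted, and the cover of $A+B$ has compressible boundary. Then $A$ or $B$ is integral or $(\infty)$.
\end{lem}

\begin{proof}
The gluing disc lifts to an annulus. If this annulus compresses on one side, the tangle on that side is $(\infty)$. Otherwise the cover of $A+B$ is irreducible, so it is a solid torus. The annulus is then boundary parallel, and one of the tangles is integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{system}]
The conditions are clearly sufficient. Conversely, Lemma~\ref{rational} with $A_k=O^k$ gives the claims about $P$ and $R$. Untying $P$ if necessary, we assume that $P$ is rational. By Theorem~\ref{main}, it remains to show that $\oc$ is integral.

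Lemma~\ref{rational} also applies with $A_k=\of$, $T=\oc+P$ and $T'=\oc+R$. So $T'$ is rational, $\oc$ is not locally knotted, and $\partial\wt T$ is compressible. If $\oc=(\infty)$, then by \eqref{inf} the substrate determines the cover of $D(\of)$, and so all products agree. Hence $\oc\ne(\infty)$.

Suppose $\oc$ is not integral. By Lemma~\ref{summand}, each of $P$ and $R$ is integral or $(\infty)$. At least one is integral, so $\oc=(u/v)$ with $v\ge2$. Since $\oc+(\infty)$ has the local summand $D(\oc)$, the tangle $R$ is integral. We show that there are at most three products.

\emph{Case 1: $P=(\infty)$.} By \eqref{inf}, $D(\oc)=b(m,1)$ and $D(\of)$ is the unknot. So $u\equiv\pm1\pmod v$. The solution $(\of,(\infty),T')$ has distance $v\ge2$ and an unknotted closure, so it lies in Class~1. Hence $\of$ is integral, and the product is $N((u_k/v))$ with $u_k\equiv u\pmod v$. By \eqref{schubert}, $|u_k|\le v+1$. For $v\ge3$ this leaves three values of $u_k$. For $v=2$ it leaves the unknot and the two trefoils.

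\emph{Case 2: $P$ is integral.} Then $\Delta(T,T')\ge v^2\ge4$, so each $\of$ is rational or locally knotted.

If $\of$ is locally knotted or $(\infty)$, then the product equals the substrate, which is not the unknot. If $\of$ is integral, the substrate is $N((u_k/v))$ with $u_k=\pm m$ and $u_k\equiv u\pmod v$. Both signs occur only if $v=2$ and $b(m,1)$ is an amphichiral knot, that is, the unknot. So these possibilities together give at most two products.

If $\of$ is strictly rational, then $(O^k,P,R)$ lies in Class~3 or~4. An equivalence preserves the fiber slope $(\infty)$, and hence the integer $t=R-P$. In Class~3 we have $n_k=m-4t$; if $|m|\in\{1,2\}$, the sign of $m$ here is that of $-t$. In Class~4 we have $n_k=m-9t$, $v=3$ and $3\mid m$. Class~3 with $v=3$ requires $|m|\in\{1,5\}$, so the two classes cannot both occur. This gives at most one more product.
\end{proof}

\section{Conclusion and Open Questions}

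We have found all solutions of the tangle equations when the substrate and at least four products are $(2,n)$ torus knots or links. Each solution is assembled from the five classes of Theorem~\ref{main}. Among the chiral links $b(n,1)$, only $b(\pm5,1)$ can be turned into its mirror image by one band surgery, and the band is unique.

Two questions remain. The first is biological. For $m\geq5$, a band surgery from $b(m,1)$ to $b(m-4,1)$ must use the Montesinos tangle of Class~3, unless $m=5$. Does any recombinase produce this change?

The second is mathematical: what are the solutions when the products are arbitrary four-plats? Already for an unknotted substrate this includes the Berge conjecture for strongly invertible knots, which we do not settle. Our argument needs the dual knot to support a universally tight contact structure, and for other lens spaces it need not \cite{Cor}.

\begin{table}[ht]
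\begin{tabular}{||l|l|l|l||}\hline\hline
$M=\wt O$ & $(m,n)$ & Treated in & Solutions\\ \hline\hline
solid torus & any & Theorem \ref{seifert} & Class 1\\ \hline
reducible & any & Theorem \ref{seifert} & Class 2\\ \hline
other Seifert fibered & any & Theorem \ref{seifert} & Classes 3, 4\\ \hline\hline
none of these & $mn=0$ & Theorem \ref{zero} & none\\ \hline
 & $m\le-3$, $n\ge3$ & Lemma \ref{lattice} & none\\ \hline
 & $m\ge3$, $n\le-3$ & Theorem \ref{opposite} & Class 5\\ \hline
 & $m,n>0$ & Theorems \ref{same}, \ref{last} & none\\ \hline\hline
\end{tabular}
\medskip
\caption{The cases of the classification. In the last three rows $W$ is positive definite.}
\end{table}

\begin{thebibliography}{99}

\bibitem{BE} K.~Baker and J.~Etnyre, \emph{Rational linking and contact geometry}, Progr. Math. \textbf{296}, Birkh\"auser, 2012.

\bibitem{BEV} K.~Baker, J.~Etnyre and J.~Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. \textbf{90} (2012).

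\bibitem{BW} G.~Bredon and J.~Wood, \emph{Non-orientable surfaces in orientable $3$-manifolds}, Invent. Math. \textbf{7} (1969).

\bibitem{BIRS} D.~Buck, K.~Ishihara, M.~Rathbun and K.~Shimokawa, \emph{Band surgeries and crossing changes between fibered links}, J. London Math. Soc. \textbf{94} (2016).

\bibitem{BV1} D.~Buck and C.~Verjovsky Marcotte, \emph{Tangle solutions for a family of DNA-rearranging proteins}, arXiv:math/0412467.

\bibitem{BV2} D.~Buck and C.~Verjovsky Marcotte, \emph{Classification of tangle solutions for integrases, a protein family that changes DNA topology}, J. Knot Theory Ramifications \textbf{16} (2007).

\bibitem{Cor} C.~Cornwell, \emph{Berge duals and universally tight contact structures}, arXiv:1411.3711.

\bibitem{CGLS} M.~Culler, C.~Gordon, J.~Luecke and P.~Shalen, \emph{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987).

\bibitem{DIMS} I.~Darcy, K.~Ishihara, R.~Medikonduri and K.~Shimokawa, \emph{Rational tangle surgery and Xer recombination on catenanes}, Algebr. Geom. Topol. \textbf{12} (2012).

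\bibitem{Don} S.~Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987).

\bibitem{Ern} C.~Ernst, \emph{Tangle equations}, J. Knot Theory Ramifications \textbf{5} (1996).

\bibitem{ES} C.~Ernst and D.~W.~Sumners, \emph{A calculus for rational tangles: applications to DNA recombination}, Math. Proc. Cambridge Philos. Soc. \textbf{108} (1990).

\bibitem{GO} D.~Gabai and U.~Oertel, \emph{Essential laminations in $3$-manifolds}, Ann. of Math. \textbf{130} (1989).

\bibitem{Gai} F.~Gainullin, \emph{Heegaard Floer homology and knots determined by their complements}, Algebr. Geom. Topol. \textbf{18} (2018).

\bibitem{Gir} E.~Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. \textbf{141} (2000).

\bibitem{Gom} R.~Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998).

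\bibitem{GL} C.~Gordon and J.~Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem{Gre} J.~Greene, \emph{The lens space realization problem}, Ann. of Math. \textbf{177} (2013).

\bibitem{HP} M.~Hedden and O.~Plamenevskaya, \emph{Dehn surgery, rational open books and knot Floer homology}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem{HS} M.~Hirasawa and K.~Shimokawa, \emph{Dehn surgeries on strongly invertible knots which yield lens spaces}, Proc. Amer. Math. Soc. \textbf{128} (2000).

\bibitem{Hir} F.~Hirzebruch, \emph{The signature of ramified coverings}, in Global Analysis, Univ. Tokyo Press, 1969.

\bibitem{Hon} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000).

\bibitem{HKM} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007).

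\bibitem{IJM} K.~Ichihara, I.~D.~Jong and H.~Masai, \emph{Cosmetic banding on knots and links}, arXiv:1602.01542.

\bibitem{KT} P.~Kim and J.~Tollefson, \emph{Splitting involutions of nonprime $3$-manifolds}, Michigan Math. J. \textbf{27} (1980).

\bibitem{KMOS} P.~Kronheimer, T.~Mrowka, P.~Ozsv\'ath and Z.~Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. \textbf{165} (2007).

\bibitem{Lee} S.-J.~Lee, \emph{Cosmetic crossings and the knot complement problem}, arXiv:2611.24532.

\bibitem{Lic} W.~B.~R.~Lickorish, \emph{Prime knots and tangles}, Trans. Amer. Math. Soc. \textbf{267} (1981).

\bibitem{LMV} T.~Lidman, A.~Moore and M.~Vazquez, \emph{Distance one lens space fillings and band surgery on the trefoil knot}, arXiv:1710.07418.

\bibitem{Liv} C.~Livingston, \emph{Chiral smoothings of knots}, Proc. Edinburgh Math. Soc. \textbf{63} (2020).

\bibitem{MS} W.~Meeks and P.~Scott, \emph{Finite group actions on $3$-manifolds}, Invent. Math. \textbf{86} (1986).

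\bibitem{MV} A.~Moore and M.~Vazquez, \emph{A note on band surgery and the signature of a knot}, arXiv:1806.02440.

\bibitem{NV} Y.~Ni and F.~Vafaee, \emph{Null surgery on knots in L-spaces}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem{NW} Y.~Ni and Z.~Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, arXiv:1205.7053.

\bibitem{OS1} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

\bibitem{OS2} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).

\bibitem{Ras} J.~Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem{RR} J.~Rasmussen and S.~D.~Rasmussen, \emph{Floer simple manifolds and L-space intervals}, arXiv:1508.05900.

\bibitem{Sch} M.~Scharlemann, \emph{Producing reducible $3$-manifolds by surgery on a knot}, Topology \textbf{29} (1990).

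\bibitem{SIGSV} K.~Shimokawa, K.~Ishihara, I.~Grainge, D.~Sherratt and M.~Vazquez, \emph{FtsK-dependent XerCD-dif recombination unlinks replication catenanes in a stepwise manner}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013).

\bibitem{Tan} M.~Tange, \emph{Ozsv\'ath--Szab\'o's correction term of lens surgery}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009).

\bibitem{Wal} K.~Walker, \emph{An extension of Casson's invariant}, Ann. of Math. Studies \textbf{126}, Princeton, 1992.

\bibitem{WY} Z.~Wu and J.~Yang, \emph{Surgeries between lens spaces of type $L(n,1)$ and the Heegaard Floer $d$-invariant}, arXiv:2504.02325.

\bibitem{Zek} A.~Zekovi\'c, \emph{Computation of Gordian distances and $H_2$-Gordian distances of knots}, Yugosl. J. Oper. Res. \textbf{25} (2015).

\end{thebibliography}

\end{document}
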